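\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\hZ}{\hat Z_t}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ess}{\mathrm{ESS}_\infty}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Short proofs for conditional SMC with adaptive resampling]
{Conditional Sequential Monte Carlo with Adaptive Resampling:
short proofs of minorization and of the $\infty$-ESS bound}
\author{Claude}
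\date{Autonomous unpublished manuscript}

\begin{abstract}
Huggins and Roy bounded from below the law of a trajectory drawn from an
adaptive particle filter with $i$ fixed trajectories. Their bound involves the
mean of the normalizing constant estimate under the filter with $i+1$ fixed
trajectories, which they control through the $\infty$-effective sample size
($\infty$-ESS). We give short, self-contained proofs of both results, for every
$i$ and for the general $\alpha$SMC algorithm. Both follow from the equation
that defines the resampling probabilities. Multiplying it along one ancestral
line gives the minorization, with no case distinction and no transition
densities. Summing it over one generation shows that the filter is dominated in
mean by a perturbed Feynman--Kac model, which replaces a combinatorial
induction. We then recover the divergence bounds for SMC samplers and the
uniform ergodicity of the kernel used in adaptive particle Gibbs.
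\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sequential Monte Carlo (SMC) algorithm approximates a distribution on
trajectories by a weighted population of particles
\citep{Gordon1993,DelMoral2004}. Often just one trajectory is drawn from this
population, as in particle Gibbs \citep{ADH2010} or in guided generation from
language models \citep{Golowich2026}. One then wants to know how close the law
of that trajectory is to the target.

For particle Gibbs with resampling at every step, \citet{ChopinSingh2015} proved
uniform ergodicity by coupling. Explicit minorization constants were found by
\citet{ALV2018}, who introduced a filter with two fixed trajectories, and by
\citet{LDM2015}, who applied Jensen's inequality at each step of a backward
recursion. \citet{HR2019} extended the first of these methods to any number $i$
of fixed trajectories and to the adaptive $\alpha$SMC algorithm of
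\citet{WLH2016}. The recent framework of \citet{Finke2026} establishes
invariance for still more resampling schemes, but does not address rates.

Huggins and Roy have two main results. The first is a minorization. For $i=0$
they prove it with an artificial target density and a lemma on Radon--Nikodym
derivatives. For $i\ge1$ they use a separate argument, which inserts point
masses into the transitions and integrates them out again, one time step after
another. The second result bounds the mean of the normalizing constant
estimate. Its proof is an induction on two families of sums over increasing
sequences of times. It is written out for $i=1$, although particle Gibbs needs
$i=2$.

This paper proves both results in full, each in about half a page. The theorems
are theirs, and our contribution is the proofs. For the first, we draw the extra
fixed trajectory from the prior. The two filters being compared then move their
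particles by the same kernels, and differ only in the probabilities of some
discrete indices. For the second, we observe that the $\infty$-ESS condition
bounds one step of the filter by a deterministic kernel. The sum over sequences
of times is just a product of these kernels multiplied out, and never has to be
carried through an induction.

Both ideas have precedents for nonadaptive filters. The cancellation of weights
along an ancestral line is due to \citet{ADH2010}, and is a relative of the
spine change of measure for branching processes \citep{LPP1995}. A fixed
trajectory drawn from the prior appears in the duality formula of
\citet{DKP2016}, which treats $i=0$. They also identify the mean of the filter
with one fixed trajectory as a Feynman--Kac model whose kernels are mixed with
point masses; see also \citet{CDJ2014}. We show that these two devices survive
adaptation and any number of fixed trajectories, the second as an inequality,
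and that nothing else is needed.

The rest of this section states the results for the adaptive resampling particle
filter.

\subsection{Adaptive filters with fixed trajectories}
\label{sec:arpf}

Fix $t\ge1$. Let $\xi=\xi_{1:t}$ be a Markov chain on a measurable space $E$,
with initial law $M_1$, kernels $M_2,\dots,M_t$ and joint law $M_{1:t}$. Given
measurable potentials $g_s\colon E\to[0,\infty)$, put
$g_{1:t}(x):=\prod_{s=1}^t g_s(x_s)$. The target is
\[
\pi_{1:t}(\dee x):=Z_t^{-1}g_{1:t}(x)\,M_{1:t}(\dee x),
\qquad Z_t:=\EE[g_{1:t}(\xi)]\in(0,\infty).
\]

The $i$-times conditional adaptive resampling particle filter (c$^i$ARPF) has
$N$ particles, with states $X_s^n$, weights $W_s^n$ and updated weights
$V_s^n:=W_s^ng_s(X_s^n)$. Particles $1,\dots,i$ follow given trajectories
$\by=(y^1,\dots,y^i)\in(E^t)^i$. The others, called \emph{free}, start
independently from $M_1$, and $W_1^n=1/N$ for all $n$. At time $s\ge2$, a rule
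that is symmetric in the particles, such as a threshold on an effective sample
size, selects one of two moves.
\begin{itemize}
\item \emph{Resample.} Each free particle independently picks parent $k$ with
probability proportional to $V_{s-1}^k$, and $W_s^n=N^{-1}\sum_kV_{s-1}^k$ for
all $n$.
\item \emph{Do not resample.} Each particle is its own parent, and
$W_s^n=V_{s-1}^n$.
\end{itemize}
Each free particle then moves by $M_s$ from the state of its parent. At the end,
$Z_t$ is estimated by $\hZ:=\sum_nV_t^n$, and the ancestral trajectory of
particle $n$ is returned with probability $V_t^n/\hZ$. We write
$P^{i,N}(\by,\cdot)$ for the law of the returned trajectory and
$\EE^{i,N}_{\by}$ for expectation under the filter.

\subsection{Minorization and the \texorpdfstring{$\infty$}{infinity}-ESS}

The first result compares the filters with $i$ and $i+1$ fixed trajectories.

\begin{theorem}\label{thm:arpf}
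For the c$^i$ARPF with $0\le i<N$, all $\by\in(E^t)^i$ and all measurable
$S\subseteq E^t$,
\[
P^{i,N}(\by,S)\ge(1-i/N)^t\int_S\frac{Z_t}{\EE^{i+1,N}_{\by,x}[\hZ]}\,
\pi_{1:t}(\dee x).
\]
\end{theorem}

The denominator is controlled by $\ess(w):=\|w\|_1/\|w\|_\infty$, the effective
sample size introduced by \citet{HR2019}.

\begin{assumption}\label{asm:ess}
For some $\zeta\in(0,1]$, almost surely $\ess(W_s^{1:N})\ge\zeta N$ for
$1\le s\le t$. That is, $W_s^n\le\lambda\sum_mW_s^m$ for all $n$, where
$\lambda:=1/(\zeta N)$.
\end{assumption}

Resampling whenever $\ess(V_{s-1}^{1:N})<\zeta N$ enforces this, whatever the
fixed trajectories are. Let $\Delta_s:=\sum_{j=1}^i\delta_{y_s^j}$, and read
$M_1(x_0,\cdot)$ as $M_1$.

\begin{theorem}\label{thm:arpf-mean}
Under Assumption~\ref{asm:ess}, the c$^i$ARPF satisfies
\[
\EE^{i,N}_{\by}[\hZ]\le\int_{E^t}g_{1:t}(x)\prod_{s=1}^t
\bigl\{M_s(x_{s-1},\dee x_s)+\lambda\Delta_s(\dee x_s)\bigr\}.
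\]
\end{theorem}

We prove sharper forms of both statements for general $\alpha$SMC in
Theorems~\ref{thm:minor} and~\ref{thm:mean}. Appendix~\ref{app:arpf} specializes
them to the c$^i$ARPF.

\subsection{Consequences for sampling and particle Gibbs}

Under a standard stability condition with constant $\beta$
(Assumption~\ref{asm:beta} below), the bound in Theorem~\ref{thm:arpf-mean} is at
most $Z_t(1+i\beta\lambda)^t$. Theorem~\ref{thm:arpf} then gives
\[
P^{0,N}\ge\frac{\pi_{1:t}}{(1+\beta\lambda)^t}
\qquad\text{and}\qquad
P^{1,N}(y,\cdot)\ge\Bigl(\frac{1-1/N}{1+2\beta\lambda}\Bigr)^t\pi_{1:t}.
\]
The first inequality bounds the error of a single SMC sample. The second shows
that the kernel used in particle Gibbs mixes at a rate independent of $t$ when
$N$ is proportional to $t$.

\section{Preliminaries}

Write $[n]:=\{1,\dots,n\}$. For a measure $\mu$, a kernel $M$ and a measurable
function $\phi\ge0$, write $\mu(\phi):=\int\phi\,\dee\mu$ and
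$M\phi(x):=\int\phi(z)M(x,\dee z)$. We use the conventions $0\cdot\infty=0$ and
$1/\infty=0$. No kernel is assumed to have a density.

\subsection{Expected potentials}

For $1\le s<u\le t+1$, let
\[
G_{s,u}(x):=\EE[g_s(\xi_s)\cdots g_{u-1}(\xi_{u-1})\mid\xi_s=x],
\qquad
G_{0,u}:=\EE[g_1(\xi_1)\cdots g_{u-1}(\xi_{u-1})],
\]
and let $G_{0,1}:=1$. Thus $G_{0,t+1}=Z_t$.

\subsection{The \texorpdfstring{$\alpha$}{alpha}SMC algorithm}

At each time $s\in[t]$, particle $n\in[N]$ has a parent $A_s^n$ at time $s-1$, a
state $X_s^n$, and weights $W_s^n$ and $V_s^n:=W_s^ng_s(X_s^n)$. Interaction is
governed by matrices $\alpha_s$, $1\le s<t$. Each is chosen from a set
$\mathbb A_N$ as a measurable function of all states and parents up to time $s$.
As in \citet{HR2019}, the following is in force throughout.

\begin{assumption}\label{asm:ds}
$\mathbb A_N$ consists of doubly stochastic $N\times N$ matrices.
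\end{assumption}

To treat time $1$ like the other times, we place a single root $\circ$ at time
$0$, with $V_0^\circ:=1$, $\alpha_0^{n\circ}:=1/N$ and
$M_1(X_0^\circ,\cdot):=M_1$. For $s\in[t]$, define the weights and the resampling
probabilities $r_s(n,\cdot)$ by $W_s^n:=\sum_k\alpha_{s-1}^{nk}V_{s-1}^k$ and
\begin{equation}\label{eq:key}
W_s^n\,r_s(n,k)=\alpha_{s-1}^{nk}\,V_{s-1}^k .
\end{equation}
If $W_s^n=0$, we take $r_s(n,k):=\alpha_{s-1}^{nk}$, and \eqref{eq:key} still
holds. Independently given the past, each particle $n$ draws
\begin{equation}\label{eq:update}
A_s^n\sim r_s(n,\cdot),\qquad\text{then}\qquad
X_s^n\sim M_s\bigl(X_{s-1}^{A_s^n},\cdot\bigr).
\end{equation}
Finally, an index $K$ is drawn with probabilities $V_t^k/\hZ$, where
$\hZ:=\sum_nV_t^n$. The output $X^*$ is the sequence of states along the
ancestral line of $K$. If $\hZ=0$, the output is a cemetery point outside $E^t$,
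and ratios with denominator $\hZ$ are read as $0$.

Our weights are those of \citet{HR2019} divided by $N$, which changes neither
$\hZ$ nor the law of the process. The conventions for zero weights play no role
when the potentials are positive.

\section{Conditional \texorpdfstring{$\alpha$}{alpha}SMC}

Let $0\le i\le N$ and $\by\in(E^t)^i$. In the c$^i\alpha$SMC process of
\citet{HR2019}, trajectory $y^j$ occupies a random line of indices
$F_1^j,\dots,F_t^j$, with $F_0^j:=\circ$. Step $s$ has two parts.
\begin{enumerate}
\item Draw $F_s=(F_s^1,\dots,F_s^i)$, giving each tuple $f_s$ of distinct indices
the probability
\[
\mathcal C_s^i\prod_{j=1}^i\alpha_{s-1}^{f_s^jF_{s-1}^j},
\]
where $\mathcal C_s^i$ is the normalizing constant.
\item Give particle $F_s^j$ the parent $F_{s-1}^j$ and the state $y_s^j$. Update
the remaining, free, particles independently by \eqref{eq:update}.
\end{enumerate}
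Weights and output are defined as before, and from now on $P^{i,N}$ and
$\EE^{i,N}_{\by}$ refer to this process. The case $i=0$ is $\alpha$SMC.

In part (1), the lines step independently according to the columns of
$\alpha_{s-1}$ and are conditioned not to collide. So $1/\mathcal C_s^i$ is the
probability of no collision, a function of $\alpha_{s-1}$ and $F_{s-1}$, and
$\mathcal C_s^0=\mathcal C_s^1=1$. This probability is positive: for $s=1$
because $i\le N$, and for $s\ge2$ because a doubly stochastic matrix is a convex
combination of permutation matrices. In the process with $i+1$ lines we set
\[
R_t:=\prod_{s=1}^t\mathcal C_s^i/\mathcal C_s^{i+1},
\]
where $\mathcal C_s^i$ is evaluated on the first $i$ lines.

\section{Main Results}

We use \eqref{eq:key} twice: along an ancestral line in
Section~\ref{sec:minor}, and across a generation in Section~\ref{sec:mean}. The
two proofs are independent of each other.

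\subsection{The minorization}
\label{sec:minor}

Let $\kappa_N'$ be the larger of $1/N$ and the supremum of
$\sum_n\alpha^{nk}\alpha^{nl}$ over $k\ne l$ and $\alpha\in\mathbb A_N$. The
following is the first main result of \citet[Section~4.1]{HR2019}.\footnote{Section
numbers for that paper refer to its arXiv version.}

\begin{theorem}\label{thm:minor}
For $0\le i<N$, all $\by\in(E^t)^i$ and all measurable $S\subseteq E^t$,
\begin{equation}\label{eq:minor}
P^{i,N}(\by,S)
\ge\int_S\EE^{i+1,N}_{\by,x}\Bigl[\frac{Z_tR_t}{\hZ}\Bigr]\pi_{1:t}(\dee x)
\ge\int_S\frac{Z_t}{\EE^{i+1,N}_{\by,x}[\hZ/R_t]}\,\pi_{1:t}(\dee x).
\end{equation}
For $i=0$ the first inequality is an equality and $R_t=1$, so that on $E^t$
\[
\frac{\dee P^{0,N}}{\dee\pi_{1:t}}(x)
=\EE^{1,N}_x\Bigl[\frac{Z_t}{\hZ}\Bigr]\ge\frac{Z_t}{\EE^{1,N}_x[\hZ]} .
\]
For $i=1$,
\[
P^{1,N}(y,S)\ge(1-\kappa_N')^t\int_S\frac{Z_t}{\EE^{2,N}_{y,x}[\hZ]}\,
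\pi_{1:t}(\dee x).
\]
\end{theorem}

\begin{proof}
Let $\PP$ be the law of the process with fixed trajectories $\by$. Let $\QQ$ be
the law of the process with fixed trajectories $(\by,\xi)$, where
$\xi\sim M_{1:t}$ is random. Under $\QQ$, set $K:=F_t^{i+1}$ instead of sampling
it, so that $X^*=\xi$. Under both laws we record the first $i$ lines $F$, the
parents $A$, the index $K$ and the states $X$.

Under $\QQ$ we may postpone drawing $\xi_s$ until step $s$. Then, under both
laws, every particle off the first $i$ lines moves by $M_s$ from the state of
its parent. So for given values $(f,a)$ of $(F,A)$, the state kernels multiply
to the same measure
\[
\nu(\dee X):=\prod_{s=1}^t\biggl\{\prod_{j=1}^i
\delta_{y_s^j}\bigl(\dee X_s^{f_s^j}\bigr)
\prod_{n\notin f_s}M_s\bigl(X_{s-1}^{a_s^n},\dee X_s^n\bigr)\biggr\},
\]
and only the index probabilities remain to be compared.

Let $k_0,\dots,k_t=k$ be the ancestral line of $k$ under $a$. Call $(f,a,k)$
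\emph{separated} if $f^1,\dots,f^i$ and $k_{1:t}$ are ancestral lines of $a$ that
are pairwise disjoint at times $1,\dots,t$. Under $\QQ$ this always holds. For a
separated triple, both laws contain the factor
$b:=\prod_s\{\prod_{j\le i}\alpha_{s-1}^{f_s^jf_{s-1}^j}
\prod_{n\notin f_s\cup\{k_s\}}r_s(n,a_s^n)\}$, and by definition
\begin{align*}
\PP(f,a,k,\dee X)&=b\;\frac{V_t^{k}}{\hZ}
\prod_{s=1}^t\mathcal C_s^{i}\,r_s(k_s,k_{s-1})\;\nu(\dee X),\\
\QQ(f,a,k,\dee X)&=b\prod_{s=1}^t\mathcal C_s^{i+1}\,
\alpha_{s-1}^{k_sk_{s-1}}\;\nu(\dee X).
\end{align*}
By \eqref{eq:key},
$V_s^{k_s}r_s(k_s,k_{s-1})
=g_s(X_s^{k_s})\,\alpha_{s-1}^{k_sk_{s-1}}V_{s-1}^{k_{s-1}}$.
Using this for $s=t,\dots,1$ gives
\begin{equation}\label{eq:line}
V_t^{k}\prod_{s=1}^tr_s(k_s,k_{s-1})
=g_{1:t}(X^*)\prod_{s=1}^t\alpha_{s-1}^{k_sk_{s-1}} .
\end{equation}
Therefore
\begin{equation}\label{eq:com}
\ind\{\text{separated}\}\,\dee\PP=\frac{g_{1:t}(X^*)\,R_t}{\hZ}\,\dee\QQ .
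\end{equation}
Integrate over $\{X^*\in S\}$ and use $g_{1:t}M_{1:t}=Z_t\pi_{1:t}$. This is the
first inequality in \eqref{eq:minor}. It is an equality when $i=0$, because then
every triple is separated. By \eqref{eq:line}, $\hZ>0$ holds $\QQ$-almost surely
on $\{g_{1:t}(\xi)>0\}$, so Jensen's inequality for $u\mapsto1/u$ gives the
second inequality. Finally, when $i=1$,
\[
\mathcal C_s^1/\mathcal C_s^2
=1-\sum_n\alpha_{s-1}^{nF_{s-1}^1}\alpha_{s-1}^{nF_{s-1}^2}\ge1-\kappa_N',
\]
the sum being $1/N$ for $s=1$.
\end{proof}

\begin{remark}
The version for the time-$t$ marginal follows by projection. The versions for the
predictive distributions follow by taking $g_t\equiv1$.
\end{remark}

\subsection{The mean of \texorpdfstring{$\hZ$}{the normalizing constant estimate}}
\label{sec:mean}

Recall that $\lambda=1/(\zeta N)$ and $\Delta_s=\sum_j\delta_{y_s^j}$. Define
\[
\bar M_1:=(1-i/N)M_1+\Delta_1/N,\qquad
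\bar M_s(x,\cdot):=M_s(x,\cdot)+\lambda\Delta_s\quad(s\ge2).
\]
For $T=\{\tau_1<\dots<\tau_m\}\subseteq[t]$, set $\tau_{m+1}:=t+1$ and
\[
H_T:=G_{0,\tau_1}\prod_{l=1}^m\Delta_{\tau_l}(G_{\tau_l,\tau_{l+1}}),
\qquad
c_T:=\begin{cases}\zeta\lambda^m,&1\in T,\\(1-i/N)\lambda^m,&1\notin T.\end{cases}
\]
In particular $H_\emptyset=Z_t$.

\begin{theorem}\label{thm:mean}
Under Assumption~\ref{asm:ess}, for $0\le i\le N$ and all $\by\in(E^t)^i$,
\begin{equation}\label{eq:mean}
\EE^{i,N}_{\by}[\hZ]
\le\int_{E^t}g_{1:t}(x)\prod_{s=1}^t\bar M_s(x_{s-1},\dee x_s)
=\sum_{T\subseteq[t]}c_TH_T .
\end{equation}
\end{theorem}

With $\ell=m+1$, we have
$c_T=N^{-1}(\zeta N)^{2-\ell}\bigl(\frac{N-i}{\zeta N}\bigr)^{\ind(\tau_1>1)}$.
So the last sum is, term by term, the bound in the second main result of
\citet[Section~4.2]{HR2019}.

\begin{proof}
For $\phi\ge0$, let $\mu_s(\phi):=\EE^{i,N}_{\by}[\sum_nW_s^n\phi(X_s^n)]$. Then
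$\mu_1=\bar M_1$. For $s\ge2$, condition on the past and on $F_s$. By
\eqref{eq:key}, and because the columns of $\alpha_{s-1}$ sum to one, the free
particles contribute in expectation
\[
\sum_{n\notin F_s}\sum_k\alpha_{s-1}^{nk}V_{s-1}^k\,M_s\phi(X_{s-1}^k)
\le\sum_kV_{s-1}^k\,M_s\phi(X_{s-1}^k).
\]
By Assumption~\ref{asm:ess}, and because $\sum_nW_s^n=\sum_kV_{s-1}^k$, the fixed
particles contribute
\[
\sum_{j=1}^iW_s^{F_s^j}\phi(y_s^j)\le\sum_kV_{s-1}^k\,\lambda\Delta_s(\phi).
\]
Adding and taking expectations gives
\[
\mu_s(\phi)\le\mu_{s-1}(g_{s-1}\,\bar M_s\phi).
\]
Iterating from $\EE^{i,N}_{\by}[\hZ]=\mu_t(g_t)$ proves the inequality.

For the equality, multiply out the product, and let $T$ be the set of times at
which $\Delta_s$ is chosen. The scalar coefficient is $c_T$. Since $\Delta_s$
does not depend on $x_{s-1}$, the integral splits at each time in $T$ and equals
$H_T$.
\end{proof}

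\begin{remark}
If every $\alpha_s$ has all entries $1/N$, each particle carries exactly a
fraction $1/N$ of the total weight. The same computation is then an equality,
with $\bar M_s=(1-i/N)M_s+\Delta_s/N$ for all $s$. For $i=1$ this is the formula
of \citet{DKP2016} mentioned in the introduction.
\end{remark}

\subsection{Explicit bounds}

The following two conditions are those used by \citet{ALV2018} and
\citet{HR2019}.

\begin{assumption}\label{asm:bounded}
$\bar g_s:=\sup_xg_s(x)$ is finite for each $s\in[t]$.
\end{assumption}

\begin{assumption}\label{asm:beta}
For some finite $\beta$, we have $G_{0,s}G_{s,u}(x)\le\beta G_{0,u}$ whenever
$1\le s<u\le t+1$ and $x\in E$.
\end{assumption}

\begin{corollary}\label{cor:explicit}
Let Assumption~\ref{asm:ess} hold.
\begin{enumerate}
\item If every $H_T$ is finite, then as $N\to\infty$ with $t,i,\zeta,\by$ fixed,
\[
\EE^{i,N}_{\by}[\hZ/Z_t]\le1+
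\frac{Z_t^{-1}\sum_{s=1}^t\sum_{j=1}^iG_{0,s}G_{s,t+1}(y_s^j)-\zeta i}{\zeta N}
+O(N^{-2}).
\]
\item Under Assumption~\ref{asm:bounded},
\[
\EE^{i,N}_{\by}[\hZ/Z_t]\le1+Z_t^{-1}\bar g_1\cdots\bar g_t\,
\bigl[(1+i\lambda)^t-1\bigr].
\]
\item Under Assumption~\ref{asm:beta},
$\EE^{i,N}_{\by}[\hZ/Z_t]\le(1+i\beta\lambda)^t$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use $c_T\le\lambda^{|T|}$ and $\sum_{T\subseteq[t]}z^{|T|}=(1+z)^t$. For (1),
the empty set contributes $(1-i/N)Z_t$, the singleton $\{s\}$ contributes at most
$\lambda G_{0,s}\Delta_s(G_{s,t+1})$, and the other sets contribute $O(N^{-2})$.
For (2), use $H_T\le i^{|T|}\bar g_1\cdots\bar g_t$ when $T\ne\emptyset$. For
(3), apply $G_{0,s}\Delta_s(G_{s,u})\le i\beta G_{0,u}$ to the factors of $H_T$
from left to right, which gives $H_T\le(i\beta)^{|T|}Z_t$.
\end{proof}

\section{Divergence Bounds for the \texorpdfstring{$\alpha$}{alpha}SMC Sampler}

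Our first application is the case $i=0$ of Theorem~\ref{thm:minor}. Here
$d_{TV}(\mu,\mu'):=\sup_S|\mu(S)-\mu'(S)|$,
$d_{KL}(\mu\|\mu'):=\mu(\log\dee\mu/\dee\mu')$ and
$d_{\chi^2}(\mu\|\mu'):=\mu(\dee\mu/\dee\mu')-1$.

\begin{corollary}
Suppose that $\EE^{1,N}_x[\hZ/Z_t]\le B$ for all $x\in E^t$. Then
\begin{align*}
d_{TV}(\pi_{1:t},P^{0,N})&\le1-1/B,\\
d_{KL}(\pi_{1:t}\|P^{0,N})&\le\log B,\\
d_{\chi^2}(\pi_{1:t}\|P^{0,N})&\le B-1 .
\end{align*}
Under Assumptions~\ref{asm:ess} and~\ref{asm:beta}, one may take
$B=(1+\beta\lambda)^t$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:minor} gives $\pi_{1:t}\le BP^{0,N}$, which implies all three
bounds. The value of $B$ comes from Corollary~\ref{cor:explicit}(3).
\end{proof}

\section{The Conditional \texorpdfstring{$\alpha$}{alpha}SMC Kernel in Particle Gibbs}

Our second application is the case $i=1$. Particle Gibbs updates the trajectory
with the kernel $P:=P^{1,N}$. Lemma~\ref{lem:rev} shows that $P$ is a
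$\pi_{1:t}$-reversible Markov kernel on $\mathsf Y:=\{y\in E^t:g_{1:t}(y)>0\}$, a
set of full $\pi_{1:t}$-measure.

\begin{corollary}
Let $N\ge2$, and suppose that $\EE^{2,N}_{y,x}[\hZ/Z_t]\le B$ for all
$x,y\in\mathsf Y$. Put $\varepsilon:=(1-\kappa_N')^t/B$. Then, for all
$y\in\mathsf Y$ and $k\ge1$,
\[
P(y,\cdot)\ge\varepsilon\,\pi_{1:t}
\qquad\text{and}\qquad
d_{TV}(\delta_yP^k,\pi_{1:t})\le(1-\varepsilon)^k .
\]
Under Assumptions~\ref{asm:ess} and~\ref{asm:beta}, one may take
$B=(1+2\beta\lambda)^t$. If moreover $\kappa_N'\le L/N$ and $N\ge t/C+L$ for
constants $L,C>0$, then $\varepsilon\ge\exp\{-C(L+2\beta/\zeta)\}$.
\end{corollary}

\begin{proof}
The minorization is Theorem~\ref{thm:minor}. It lets us write
$P=\varepsilon\pi_{1:t}+(1-\varepsilon)P'$, where $P'$ is a Markov kernel that
preserves $\pi_{1:t}$. Hence
$\delta_yP^k-\pi_{1:t}=(1-\varepsilon)^k(\delta_y(P')^k-\pi_{1:t})$. The value of
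$B$ comes from Corollary~\ref{cor:explicit}(3), and then
\[
\frac1\varepsilon\le\Bigl(\frac{N+2\beta/\zeta}{N-L}\Bigr)^t
\le\exp\Bigl\{\frac{t(L+2\beta/\zeta)}{N-L}\Bigr\}
\le\exp\{C(L+2\beta/\zeta)\}.\qedhere
\]
\end{proof}

When the model has an unknown parameter, \citet{HR2019} combine this
minorization with \citet[Section~7]{ALV2018} to transfer geometric ergodicity
from the Gibbs sampler to particle Gibbs. We do not revisit that step.

\appendix

\section{Additional Proofs}

\subsection{Proof of Theorems~\ref{thm:arpf} and~\ref{thm:arpf-mean}}
\label{app:arpf}

Let $\alpha_{s-1}$ have all entries $1/N$ when the rule of
Section~\ref{sec:arpf} calls for resampling, and let it be the identity
otherwise. In the resulting c$^i\alpha$SMC process, renumber the particles at
each time so that $F_s^j$ becomes $j$ and the free particles keep their order.

At an identity step, $F_s=F_{s-1}$ and every particle is its own parent. At a
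uniform step, including $s=1$, the weights are equal, and given the past and
$F_s$ the free particles are i.i.d.\ with a law that does not depend on $F_s$.
Renumbering preserves both descriptions, and it does not affect the symmetric
rule. So the renumbered process is the c$^i$ARPF, with the same $\hZ$ and the
same output. The same is true with $i+1$ lines.

The ratio $\mathcal C_s^i/\mathcal C_s^{i+1}$ equals $1$ at an identity step. It
equals $1-i/N$ at a uniform step, where
$1/\mathcal C_s^i=\prod_{j=0}^{i-1}(1-j/N)$. Thus $R_t\ge(1-i/N)^t$, and
\eqref{eq:minor} gives Theorem~\ref{thm:arpf}. Theorem~\ref{thm:arpf-mean}
follows from \eqref{eq:mean}, since $\bar M_1\le M_1+\lambda\Delta_1$. \qed

\subsection{Reversibility}

\begin{lemma}\label{lem:rev}
$P^{1,N}$ is a Markov kernel on $\mathsf Y$ and is reversible with respect to
$\pi_{1:t}$.
\end{lemma}

\begin{proof}
If $y\in\mathsf Y$, then \eqref{eq:line} shows that $V>0$ all along the fixed
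line, so $\hZ>0$. A free particle with $V>0$ has a parent with $V>0$, by
\eqref{eq:key}. Hence $V>0$ all along the output line, and $X^*\in\mathsf Y$.

For $i=0$, \eqref{eq:com} reads
$(\hZ/Z_t)\,\dee\PP=(g_{1:t}(\xi)/Z_t)\,\dee\QQ$. The right side is the law of
$(A,F_t^1,X)$ in the c$^1\alpha$SMC process whose fixed trajectory is drawn from
$\pi_{1:t}$. Since $\hZ$ is a function of $(A,X)$, the left side shows that
$F_t^1$ has conditional probabilities $V_t^k/\hZ$ given $(A,X)$. The output index
is drawn independently with these same probabilities. So the input and output
trajectories are i.i.d.\ given $(A,X)$, and their joint law is symmetric.
\end{proof}

\end{document}
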